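\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sto}{\overset{\cL(\mu)}{\Longrightarrow}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A coboundary proof of the multiray arcsine laws for infinite ergodic transformations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Sera and Yano that the occupation time ratios of an infinite ergodic transformation on several rays converge strongly in distribution to a multidimensional generalized arcsine law. The hypotheses are unchanged, and all the degenerate cases are included. The proof rests on one observation: the coboundary of the pathwise Feynman--Kac resolvent is a geometric progression along each ray, and its integral is zero. We also obtain a short proof of the inverse limit theorem.
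\end{abstract}

\section{Introduction}

L\'evy \cite{Le} found that the fraction of time for which a Brownian motion is positive has the arcsine distribution. Lamperti \cite{La} determined all the limit laws of this fraction for discrete-time processes whose two halves communicate only through a recurrent state. For diffusions on several rays with a common origin, the joint law of the occupation times was studied by Barlow--Pitman--Yor \cite{BPY} and Y.~Yano \cite{Y17}.

The same laws arise in deterministic dynamics. For two rays, they were established with the moment method by Thaler \cite{T02} for interval maps, and by Thaler--Zweim\"uller \cite{TZ} and Zweim\"uller \cite{Z07} for abstract transformations preserving an infinite measure. Sera--Yano \cite{SY} proved the limit theorem for any finite number of rays, together with its converse, by means of double Laplace transforms. Later Sera used that method for large deviations \cite{S24}, and proved a functional limit theorem under a mixing hypothesis on the excursion lengths \cite{S20}.

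In this paper we give a simpler proof of the direct and inverse limit theorems of \cite{SY}. The idea is best seen in a form of Kac's derivation \cite{K} of L\'evy's law. The example serves only as motivation.

\begin{Ex}[Kac's argument for Brownian motion]
Let $V=p_1>0$ on $(0,\infty)$ and $V=p_2>0$ on $(-\infty,0)$. The resolvent
\[
 g(x):=\bE_x\int_0^\infty \exp\Big(-\int_0^u V(B_r)\,dr\Big)du
\]
solves $\frac12 g''=Vg-1$. On the $i$-th half-line the right-hand side is therefore equal to $(p_ig(0)-1)e^{-\sqrt{2p_i}\,|x|}$. The left-hand side has integral zero over $\bR$, so
\[
 \sum_{i=1}^2 p_i^{-1/2}\big(p_i\,g(0)-1\big)=0 .
\]
Thus $g(0)=(p_1p_2)^{-1/2}$, which characterizes the arcsine law.
\end{Ex}

It turns out that this argument does not need the Markov property. For a transformation $T$, we form the resolvent $G$ along each single orbit and replace $\frac12g''$ by the coboundary $G\circ T-G$. This coboundary is multiplied by a constant at each step spent on a given ray, and its integral over the whole infinite measure space vanishes. The result is a linear equation, up to a negligible error, for the mean of $G$.

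The mean of $G$ is essentially the double Laplace transform used in \cite{SY}, and the asymptotic formula we reach is their Proposition 5.1. The simplification lies in its proof, which is the core of \cite{SY}. There the transform is split according to the ray and the length of the first excursion from the junction. This gives a convolution identity whose leading terms cancel, and the next terms are identified with the help of a transfer operator identity from \cite{TZ} and a modification of a uniform convergence result from \cite{Z07}. Here the excursion decomposition, the convolution, the cancellation and the transfer operator identity all disappear. Moreover $G$ is almost invariant in the uniform norm, so a few lines based on the Hahn--Banach theorem give the uniformity we need. In the inverse theorem, the parameters are read off from the limit variable, which replaces the three-case analysis of \cite{SY}. Apart from basic measure theory and functional analysis, we quote only Karamata's Tauberian theorem and the continuity theorem for Laplace transforms, both of which \cite{SY} also uses.

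Section \ref{sec:main} contains the setting and the statements. Section \ref{sec:res} introduces the resolvent, and Section \ref{sec:cob} gives two elementary lemmas on coboundaries. The direct theorem is proved in Section \ref{sec:pf} and the inverse theorem in Section \ref{sec:pf2}.

\section{Main results}\label{sec:main}

\subsection{Notations and assumptions}

Throughout, $T$ is a conservative, ergodic, measure preserving transformation of a $\sigma$-finite measure space $(X,\cA,\mu)$ with $\mu(X)=\infty$. Thus almost every orbit visits any given set of positive measure infinitely often, and $T$-invariant functions are a.e.\ constant (see \cite[Chapter 1]{A97}). The dual operator $\widehat T$ on $L^1(\mu)$ is given by $\int g\,\widehat Tv\,d\mu=\int (g\circ T)v\,d\mu$ for $g\in L^\infty(\mu)$. The three assumptions below are those of \cite{SY}.

\begin{Ass}\label{ass:ray}
The space $X$ is partitioned into measurable sets $Y,A_1,\dots,A_d$, where $d\ge2$, $0<\mu(Y)<\infty$ and $\mu(A_i)=\infty$ for all $i$. No orbit passes from a ray $A_i$ to another ray $A_j$ without visiting the junction $Y$; equivalently, $A_i\cap T^{-1}A_j=\emptyset$ for $i\neq j$.
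\end{Ass}

Let $\psi(x):=\min\{k\ge0\;;\;T^kx\in Y\}$, which is finite a.e., and let $Y_n:=\{\psi=n\}$. The wandering rates and the associated Laplace transforms are
\begin{align*}
 w(n)&:=\sum_{k=0}^{n-1}\mu(Y_k), &
 Q(s)&:=\sum_{k\ge0}e^{-ks}\mu(Y_k),\\
 w_i(n)&:=\sum_{k=0}^{n-1}\mu(Y_k\cap A_i), &
 Q_i(s)&:=\sum_{k\ge0}e^{-ks}\mu(Y_k\cap A_i).
\end{align*}
The series converge for $s>0$ because $\mu(Y_k)\le\mu(T^{-k}Y)=\mu(Y)$. Each $Q_i$ is positive and non-increasing, and $Q_i(s)\to\mu(A_i)=\infty$ as $s\downarrow0$. Also $Q=\mu(Y)+\sum_iQ_i$.

\begin{Ass}\label{ass:comp}
For every $i$, the probability densities
\[
 h_{i,n}:=\frac1{w_i(n)}\sum_{k=0}^{n-1}\widehat T^k1_{Y_k\cap A_i},
 \quad\text{defined when $w_i(n)>0$},
\]
form a precompact set in the norm of $L^1(\mu)$.
\end{Ass}

\begin{Ass}\label{ass:reg}
There are $\alpha\in[0,1]$ and a probability vector $\beta\in[0,1]^d$ such that $w$ is regularly varying of index $1-\alpha$ at $\infty$, and $w_i(n)/w(n)\to\beta_i$ as $n\to\infty$ for every $i$.
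\end{Ass}

\begin{Rem}\label{rem:kar}
We use Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT} in the following form. Let $(a_k)$ be a bounded non-negative sequence, let $c,\rho\ge0$, and let $\ell$ be slowly varying at $\infty$. Then
\[
 \lim_{n\to\infty}\frac{\sum_{k<n}a_k}{n^{\rho}\ell(n)}=c
 \quad\Longleftrightarrow\quad
 \lim_{s\downarrow0}\frac{\sum_{k\ge0}a_ke^{-ks}}{s^{-\rho}\ell(1/s)}=c\,\Gamma(1+\rho).
\]
Consequently Assumption \ref{ass:reg} holds if and only if, as $s\downarrow0$,
\begin{equation}\label{eq:Qreg}
 \frac{Q(as)}{Q(s)}\to a^{\alpha-1}\quad(a>0),
 \qquad
 \frac{Q_i(s)}{Q(s)}\to\beta_i\quad(i=1,\dots,d).
\end{equation}
\end{Rem}

\subsection{Multidimensional generalized arcsine distributions}

We write $e^{(1)},\dots,e^{(d)}$ for the standard basis of $\bR^d$, and a dot for the inner product.

\begin{Def}[\cite{BPY}, \cite{Y17}]
Let $\beta\in[0,1]^d$ be a probability vector. For $0<\alpha<1$, let $\xi=(\xi_1,\dots,\xi_d)$ have independent non-negative coordinates with $\bE[e^{-r\xi_i}]=\exp(-\beta_ir^\alpha)$ for $r>0$, and put
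\[
 \zeta_{\alpha,\beta}:=\xi/(\xi_1+\dots+\xi_d).
\]
Put $\zeta_{1,\beta}:=\beta$, and let $\zeta_{0,\beta}$ take the value $e^{(i)}$ with probability $\beta_i$. The variable $\zeta_{\alpha,\beta}$ is called \emph{trivial} when $\beta$ is one of the $e^{(i)}$, in which case it equals $\beta$ a.s.
\end{Def}

The next formula is known (see \cite[Proposition 2.6]{SY} and \cite{Y17}); we include the computation.

\begin{Prop}\label{prop:arc}
For all $\alpha\in[0,1]$ and $p\in(0,\infty)^d$,
\[
 \bE\bigg[\frac1{p\cdot\zeta_{\alpha,\beta}}\bigg]
 =\frac{\sum_i\beta_ip_i^{\alpha-1}}{\sum_i\beta_ip_i^{\alpha}}.
\]
\end{Prop}

\begin{proof}
The cases $\alpha=0,1$ are immediate. Otherwise $\bE[e^{-rp\cdot\xi}]=e^{-cr^\alpha}$ with $c=\sum_j\beta_jp_j^\alpha$. Differentiation in $p_i$ gives $\bE[\xi_ie^{-rp\cdot\xi}]=\beta_ip_i^{\alpha-1}\alpha r^{\alpha-1}e^{-cr^\alpha}$. Integration over $r>0$ then gives $\bE[\xi_i/(p\cdot\xi)]=\beta_ip_i^{\alpha-1}/c$. Now sum over $i$.
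\end{proof}

\subsection{Limit theorems}

The vector of occupation times is
\[
 S_n:=\sum_{k=1}^n\big(1_{A_1},\dots,1_{A_d}\big)\circ T^k,\quad n\ge0.
\]
The symbol $\overset{\nu}{\Longrightarrow}$ denotes convergence in distribution, as $n\to\infty$, under a probability measure $\nu$ on $X$. The symbol $\sto$ denotes this convergence under every probability measure $\nu\ll\mu$. The following are Theorems 2.7 and 2.8 of \cite{SY}.

\begin{Thm}[direct limit theorem]\label{thm:main}
Under Assumptions \ref{ass:ray}, \ref{ass:comp} and \ref{ass:reg},
\[
 S_n/n\sto\zeta_{\alpha,\beta}.
\]
\end{Thm}

\begin{Thm}[inverse limit theorem]\label{thm:main2}
Under Assumptions \ref{ass:ray} and \ref{ass:comp}, let $S_n/n\overset{\nu_0}{\Longrightarrow}\zeta$ for some probability measure $\nu_0\ll\mu$ and some $[0,1]^d$-valued random variable $\zeta$. Then $S_n/n\sto\zeta$, and $\zeta$ has the law of $\zeta_{\alpha,\beta}$ for some $\alpha\in[0,1]$ and some probability vector $\beta$. Unless $\zeta_{\alpha,\beta}$ is trivial, Assumption \ref{ass:reg} holds with these $\alpha$ and $\beta$.
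\end{Thm}

For the applications to interval maps and Markov chains, see \cite[\S2.4--2.5]{SY}.

\section{Resolvents and convergence in distribution}\label{sec:res}

Given $q>0$ and $\lambda\in[0,\infty)^d$, put $V:=q+\sum_i\lambda_i1_{A_i}$. For $s>0$, the \emph{resolvent} is the function on $X$ defined by
\begin{equation}\label{eq:G}
 G_s:=s\sum_{n\ge0}\exp\bigg(-s\sum_{k=0}^nV\circ T^k\bigg)
 =se^{-sV}\sum_{n\ge0}e^{-s(qn+\lambda\cdot S_n)}.
\end{equation}
Since $V\ge q$, we have $0\le G_s\le s/(e^{qs}-1)\le 1/q$. The ``if'' part of the next lemma is the monotonicity argument of \cite[\S3]{SY}.

\begin{Lem}\label{lem:lap}
Let $\nu$ be a probability measure on $X$, and $\zeta$ a $[0,1]^d$-valued random variable. Then $S_n/n\overset{\nu}{\Longrightarrow}\zeta$ if and only if, for all $q>0$ and $\lambda\in[0,\infty)^d$,
\begin{equation}\label{eq:lap}
 \lim_{s\downarrow0}\int G_s\,d\nu=\bE\bigg[\frac1{q+\lambda\cdot\zeta}\bigg].
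\end{equation}
\end{Lem}

\begin{proof}
Put $f_s(u):=\int\exp(-s\lambda\cdot S_{\lfloor u/s\rfloor})\,d\nu$ and $f(u):=\bE[e^{-u\lambda\cdot\zeta}]$. By \eqref{eq:G},
\[
 \int_0^\infty e^{-qu}f_s(u)\,du
 =\frac{1-e^{-qs}}{qs}\int e^{sV}G_s\,d\nu=\int G_s\,d\nu+O(s).
\]
So \eqref{eq:lap} says that the Laplace transform of $f_s$ converges to that of $f$. If $S_n/n\overset{\nu}{\Longrightarrow}\zeta$, then $f_s\to f$ pointwise, and \eqref{eq:lap} follows by dominated convergence.

Conversely, convergence of the Laplace transforms at every $q>0$ implies $\int_a^bf_s\,du\to\int_a^bf\,du$ for $0<a<b<\infty$; this is the continuity theorem \cite[XIII.1, Theorem 2a]{F2}. As $f_s$ is non-increasing, $f_s(1)$ lies between its averages over $[1-\varepsilon,1]$ and $[1,1+\varepsilon]$. As $f$ is continuous, it follows that $f_s(1)\to f(1)$. For $s=1/n$ this reads $\int e^{-\lambda\cdot S_n/n}d\nu\to\bE[e^{-\lambda\cdot\zeta}]$. The functions $y\mapsto e^{-\lambda\cdot y}$ span a dense subspace of $C([0,1]^d)$, so $S_n/n\overset{\nu}{\Longrightarrow}\zeta$.
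\end{proof}

\section{Integrating coboundaries}\label{sec:cob}

Both lemmas of this section are standard in nature. The first comes from recurrence.

\begin{Lem}\label{lem:zero}
If $g\in L^\infty(\mu)$ and $g\circ T-g\in L^1(\mu)$, then $\int(g\circ T-g)\,d\mu=0$.
\end{Lem}

\begin{proof}
The sets $E_n:=\{\psi<n\}$ have finite measure and increase to $X$ up to a null set. Since $T$ preserves $\mu$,
\[
 \bigg|\int_{E_n}(g\circ T-g)\,d\mu\bigg|
 \le\|g\|_\infty\,\mu(E_n\triangle T^{-1}E_n)
 =2\|g\|_\infty\,\mu(E_n\setminus T^{-1}E_n).
\]
Off $Y$ we have $\psi\circ T=\psi-1$. Hence $E_n\setminus T^{-1}E_n\subset Y\cap\{\psi\circ T\ge n\}$, and the measure of this set tends to $0$.
\end{proof}

The second comes from ergodicity. It is a uniform-norm variant of \cite[Proposition 3.1]{Z07}, and its proof is the familiar duality argument from the mean ergodic theorem.

\begin{Lem}\label{lem:flat}
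Let $(g_s)_{s>0}$ be bounded in $L^\infty(\mu)$, with $\|g_s\circ T-g_s\|_\infty\to0$ as $s\downarrow0$. Let $\mathfrak H$ be a precompact set of probability densities in $L^1(\mu)$, and $\nu\ll\mu$ a probability measure. Then
\[
 \sup_{h\in\mathfrak H}\bigg|\int g_sh\,d\mu-\int g_s\,d\nu\bigg|\to0,
 \quad\text{as $s\downarrow0$}.
\]
\end{Lem}

\begin{proof}
The functionals $v\mapsto\int g_sv\,d\mu$ on $L^1(\mu)$ are uniformly bounded, and by hypothesis they tend to $0$ on the range of $\widehat T-I$. An element of $L^\infty(\mu)$ which annihilates this range is $T$-invariant, hence constant. By the Hahn--Banach theorem, the range is therefore dense in $L^1_0:=\{v\in L^1(\mu)\;;\;\int v\,d\mu=0\}$. By equicontinuity, the functionals tend to $0$ uniformly on precompact subsets of $L^1_0$, and in particular on $\mathfrak H-d\nu/d\mu$.
\end{proof}

\section{Proof of the direct limit theorem}\label{sec:pf}

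For $p\in(0,\infty)^d$ and $s>0$, put
\[
 R_s(p):=\frac{\sum_iQ_i(p_is)}{\sum_ip_iQ_i(p_is)}.
\]

\begin{Prop}\label{prop:key}
Let Assumptions \ref{ass:ray} and \ref{ass:comp} hold. Let $q>0$, $\lambda\in[0,\infty)^d$ and $p_i:=q+\lambda_i$. Then, for every probability measure $\nu\ll\mu$,
\[
 \int G_s\,d\nu=R_s(p)+o(1),\quad\text{as $s\downarrow0$}.
\]
\end{Prop}

\begin{proof}
Write $m_s:=\int G_s\,d\nu\in[0,1/q]$. The first series in \eqref{eq:G} shows that $e^{sV}G_s=s+G_s\circ T$. Hence
\begin{equation}\label{eq:D}
 D:=G_s\circ T-G_s=(e^{sV}-1)G_s-s,
 \qquad\text{and so}\quad\|D\|_\infty=O(s).
\end{equation}
Define $F_i:=(e^{p_is}-1)G_s-s$ on all of $X$. On $A_i$ we have $D=F_i$, and therefore
\[
 F_i\circ T=F_i+(e^{p_is}-1)D=e^{p_is}F_i\quad\text{on $A_i$}.
\]
A point of $Y_k\cap A_i$ stays in $A_i$ at the times $0,\dots,k-1$. Thus
\begin{equation}\label{eq:geom}
 D=e^{-kp_is}\,F_i\circ T^k\quad\text{on $Y_k\cap A_i$}.
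\end{equation}
Since $F_i$ is bounded and $Q_i(p_is)<\infty$, the function $D$ is integrable on $A_i$, and
\begin{equation}\label{eq:ray}
 \int_{A_i}D\,d\mu=Q_i(p_is)\int F_i\,u_{i,p_is}\,d\mu,
 \qquad
 u_{i,r}:=\frac1{Q_i(r)}\sum_{k\ge0}e^{-kr}\,\widehat T^k1_{Y_k\cap A_i}.
\end{equation}

The probability density $u_{i,r}$ is a countable convex combination of the $h_{i,n}$ (cf.\ \cite[Remark 3.5]{Z07}). Indeed, $e^{-kr}=(e^r-1)\sum_{n>k}e^{-nr}$ gives
\[
 u_{i,r}=\frac{e^r-1}{Q_i(r)}\sum_{n:\,w_i(n)>0}e^{-nr}w_i(n)\,h_{i,n},
\]
and integration shows that the weights add up to $1$. By \eqref{eq:D}, Assumption \ref{ass:comp} and Lemma \ref{lem:flat}, we have $\int G_sh_{i,n}\,d\mu=m_s+o(1)$ uniformly in $n$. Hence $\int G_su_{i,p_is}\,d\mu=m_s+o(1)$, and \eqref{eq:ray} becomes
\[
 \int_{A_i}D\,d\mu=s\,Q_i(p_is)\big(p_im_s-1+o(1)\big).
\]
On the junction, $\int_Y|D|\,d\mu=O(s)$ by \eqref{eq:D}. Lemma \ref{lem:zero} now yields
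\[
 0=\frac1s\int D\,d\mu=O(1)+\sum_{i=1}^dQ_i(p_is)\big(p_im_s-1+o(1)\big).
\]
It remains to divide by $\sum_ip_iQ_i(p_is)$, which is at least $q\sum_iQ_i(p_is)$ and tends to $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:Qreg}, $Q_i(p_is)/Q(s)\to\beta_ip_i^{\alpha-1}$. Also $p\cdot\zeta_{\alpha,\beta}=q+\lambda\cdot\zeta_{\alpha,\beta}$. So Propositions \ref{prop:key} and \ref{prop:arc} give, for every probability measure $\nu\ll\mu$,
\[
 \lim_{s\downarrow0}\int G_s\,d\nu
 =\frac{\sum_i\beta_ip_i^{\alpha-1}}{\sum_i\beta_ip_i^\alpha}
 =\bE\bigg[\frac1{q+\lambda\cdot\zeta_{\alpha,\beta}}\bigg].
\]
Lemma \ref{lem:lap} completes the proof.
\end{proof}

\section{Proof of the inverse limit theorem}\label{sec:pf2}

The idea of testing one ray against all the others is taken from \cite[\S6]{SY}, which follows Watanabe \cite{W95}. By expressing the resulting limits through $\zeta=(\zeta_1,\dots,\zeta_d)$, we avoid having to treat zero and infinite limits separately.

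\begin{proof}[Proof of Theorem \ref{thm:main2}]
Lemma \ref{lem:lap} and Proposition \ref{prop:key}, applied to $\nu_0$, give $R_s(p)\to\bE[1/(q+\lambda\cdot\zeta)]$, where $p_i=q+\lambda_i$. The same two results, applied to an arbitrary $\nu\ll\mu$, then give $S_n/n\sto\zeta$.

For $q=\lambda_1=\dots=\lambda_d=1$ we have $R_s(p)=1/2$, so $\bE[1/(1+\sum_i\zeta_i)]=1/2$. The coordinates of $S_n/n$ add up to at most $1$, hence so do those of $\zeta$, and we conclude that $\sum_i\zeta_i=1$ a.s. Taking $q=\min_ip_i$, we get
\begin{equation}\label{eq:R}
 R_s(p)\to\bE\bigg[\frac1{p\cdot\zeta}\bigg]\quad\text{for all $p\in(0,\infty)^d$}.
\end{equation}
Let $\beta$ be the probability vector $\bE[\zeta]$. If $\beta=e^{(i)}$ for some $i$, then $\zeta=e^{(i)}$ a.s., which is the trivial case. Assume from now on that this is not so.

Fix $i$ and $a>0$, and take $p_i=a$ and $p_j=1$ for $j\ne i$. Then $p\cdot\zeta=1+(a-1)\zeta_i=:Z_a$. Put
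\[
 \theta_s(a):=\frac{Q_i(as)}{Q_i(as)+\sum_{j\ne i}Q_j(s)},
 \qquad
 \theta(a):=\frac{\bE[\zeta_i/Z_a]}{\bE[1/Z_a]}.
\]
The reciprocals of the two sides of \eqref{eq:R} are $1+(a-1)\theta_s(a)$ and $1+(a-1)\theta(a)$. Hence $\theta_s(a)\to\theta(a)$ for $a\ne1$. This extends to $a=1$, because $\theta_s$ is monotone and $\theta$ is continuous. Since $\theta(1)=\beta_i$ and $\sum_jQ_j(s)/Q(s)\to1$, we obtain $Q_i(s)/Q(s)\to\beta_i$ for every $i$.

Now choose $i$ with $0<\beta_i<1$. Then $0<\theta(a)<1$ for all $a>0$, and
\[
 \frac{Q_i(as)}{Q_i(s)}
 =\frac{\theta_s(a)}{1-\theta_s(a)}\cdot\frac{1-\theta_s(1)}{\theta_s(1)}
 \;\to\;
 \frac{\bE[\zeta_i/Z_a]}{\bE[(1-\zeta_i)/Z_a]}\cdot\frac{1-\beta_i}{\beta_i}=:\gamma(a).
\]
The left-hand side shows that $\gamma(ab)=\gamma(a)\gamma(b)$, and the right-hand side shows that $\gamma$ is positive and continuous. So $\gamma(a)=a^{\alpha-1}$ for some $\alpha\in\bR$. For $a>1$ we have $\gamma(a)\le1$ because $Q_i$ is non-increasing, and $\gamma(a)\ge1/a$ because $1\le Z_a\le a$. Thus $\alpha\in[0,1]$.

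As $Q_i(s)/Q(s)\to\beta_i>0$, we also have $Q(as)/Q(s)\to a^{\alpha-1}$. This establishes \eqref{eq:Qreg}, that is, Assumption \ref{ass:reg}. By Theorem \ref{thm:main}, $\zeta$ has the law of $\zeta_{\alpha,\beta}$.
\end{proof}

\end{document}
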